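\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\pd}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\begin{center}
\Large{\textbf{
An elementary proof of stability and instability of solitary waves
for nonlinear Schr\"odinger equations of derivative type
}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of Ohta's theorem on the stability and instability
of solitary waves for the derivative nonlinear Schr\"odinger equation
with a quintic term. Both parts rest on one inequality,
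which is obtained by completing a square.
\end{abstract}

\section{Introduction}

The subject of this paper is the equation
\begin{equation}\label{dnls}
i\pd_tu=-\pd_x^2u-i|u|^2 \pd_x u-b|u|^4u,
\quad (t,x)\in \R\times \R,
\end{equation}
with a constant $b\ge 0$. Put $\gamma=1+16b/3$.
To each $\omega=(\omega_0,\omega_1)$ in
$\Omega=\{\omega\in \R^2:\omega_1^2<4\omega_0\}$ there corresponds
a solitary wave $e^{i\omega_0t}\phi_\omega(x-\omega_1t)$ of \eqref{dnls}, where
\begin{align}
&\phi_{\omega}(x)=\Phi_{\omega}(x) \exp \left(
\frac{i\omega_1x}{2}-\frac{i}{4} \int_{-\infty}^{x}\Phi_{\omega}(y)^2\,dy\right),
\nonumber \\
&\Phi_{\omega}(x)
=\left\{\frac{2(4\omega_0-\omega_1^2)}
{\sqrt{\omega_1^2+\gamma (4\omega_0-\omega_1^2)}\,
\cosh (\sqrt{4\omega_0-\omega_1^2}\,x)-\omega_1}\right\}^{1/2}.
\label{profile}
\end{align}

We write $(v,w)_{L^2}=\Re\int_\R v\bar w\,dx$.
The energy, the mass and the momentum are
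\begin{gather*}
E(u)=\frac{1}{2}\|\pd_x u\|_{L^2}^2
-\frac{1}{4} (i|u|^2 \pd_x u, u)_{L^2}-\frac{b}{6}\|u\|_{L^6}^6, \\
Q_0(u)=\frac{1}{2}\|u\|_{L^2}^2, \qquad
Q_1(u)=\frac{1}{2} (i\pd_x u,u)_{L^2}.
\end{gather*}
The only result on \eqref{dnls} that we quote is local well-posedness
(Ozawa \cite{oza}). Every $u_0\in H^1(\R)$ generates a unique maximal solution
$u\in C([0,T_{\max}),H^1(\R))$, along which $E$, $Q_0$ and $Q_1$ are constant.
If $T_{\max}<\infty$, then $\|u(t)\|_{H^1}\to\infty$ as $t\to T_{\max}$.

For $\theta\in\R^2$ and $\eps>0$, let
$T(\theta)u(x)=e^{i\theta_0}u(x-\theta_1)$ and
$$U_{\eps}(\phi_{\omega})=\{u\in H^1(\R):
\inf_{\theta\in \R^2}\|u-T(\theta)\phi_{\omega}\|_{H^1}<\eps\}.$$

\begin{definition}
The solitary wave $T(\omega t)\phi_\omega$ is called {\em stable} if
each $\eps>0$ admits a $\delta>0$ such that all solutions starting in
$U_\delta(\phi_\omega)$ have $T_{\max}=\infty$ and remain in
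$U_\eps(\phi_\omega)$ for $t\ge0$. If this fails, it is called {\em unstable}.
\end{definition}

When $b=0$, all these waves are stable, by Colin and Ohta \cite{CO}.
Our purpose is to give a simple proof of the following theorem of Ohta \cite{oht}.

\begin{theorem}\label{thm1}
For each $b>0$ there is $\kappa=\kappa(b)\in(0,1)$ with the following property:
$T(\omega t)\phi_\omega$ is stable for
$-2\sqrt{\omega_0}<\omega_1<2\kappa\sqrt{\omega_0}$,
and unstable for $2\kappa\sqrt{\omega_0}<\omega_1<2\sqrt{\omega_0}$.
\end{theorem}

\begin{remark}
The borderline case $\omega_1=2\kappa\sqrt{\omega_0}$ is not part of the theorem.
Instability in that case is proved by Fukaya and Hayashi \cite{FH}.
\end{remark}

The proof in \cite{oht} starts from minimization on the Nehari manifold,
which requires the concentration compactness argument of \cite{CO},
and from the Hessian of the action with respect to $\omega$.
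Instability is then obtained from modulation parameters and a Lyapunov functional,
following \cite{sha-str,GR}.
Hayashi \cite{hay}, in his study of the case $b<0$, kept the Nehari manifold
but replaced the Hessian by the scaling curve in the proof of stability.
Another route is the theory of Grillakis, Shatah and Strauss \cite{gss2},
whose spectral hypotheses are verified in \cite{FH}.

We use neither concentration compactness, the linearized operator, the Hessian,
nor modulation theory. The sign of the momentum enters directly.

\begin{theorem}\label{thm2}
If $\omega\in\Omega$ and $Q_1(\phi_\omega)>0$,
then $T(\omega t)\phi_\omega$ is stable.
\end{theorem}

\begin{theorem}\label{thm3}
If $\omega\in\Omega$ and $Q_1(\phi_\omega)<0$,
then $T(\omega t)\phi_\omega$ is unstable.
\end{theorem}

The sign is read off from the next formula.
An equivalent one appears in \cite{oht}, and we derive it in Section \ref{sect2}.

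\begin{lemma}\label{lem:P}
For $\omega\in\Omega$ and
$z=\omega_1/\sqrt{\gamma(4\omega_0-\omega_1^2)}$,
$$Q_1(\phi_\omega)=\frac{\sqrt{4\omega_0-\omega_1^2}}{\gamma}\,\{1-g(z)\},
\qquad g(z)=(\gamma-1)\,z\left(\frac{\pi}{2}+\tan^{-1}z\right).$$
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm1}]
Since $\gamma>1$, the function $g$ is nonpositive on $(-\infty,0]$
and increases strictly from $0$ to $\infty$ on $[0,\infty)$.
Let $\hat z>0$ solve $g(\hat z)=1$.
With $\sigma=\omega_1/(2\sqrt{\omega_0})\in(-1,1)$,
we have $z=\sigma/\sqrt{\gamma(1-\sigma^2)}$, which is strictly increasing in $\sigma$
and equals $\hat z$ at
$$\sigma=\kappa:=\left(\frac{\gamma\hat z^2}{1+\gamma\hat z^2}\right)^{1/2}\in(0,1).$$
By Lemma \ref{lem:P}, $Q_1(\phi_\omega)$ has the sign of $\kappa-\sigma$.
Now apply Theorems \ref{thm2} and \ref{thm3}.
\end{proof}

The idea is to follow the single quantity
$\lambda=\|u\|_{L^4}^4/\|\phi_\omega\|_{L^4}^4$.
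Among functions with the mass and momentum of $\phi_\omega$
and a given value of $\lambda$, the least energy turns out to be exactly
\begin{equation}\label{parabola}
E(\phi_\omega)+\frac{\|\phi_\omega\|_{L^4}^4}{8Q_0(\phi_\omega)}\,
Q_1(\phi_\omega)\,(\lambda-1)^2.
\end{equation}
If $Q_1(\phi_\omega)>0$, the conservation laws therefore hold $\lambda$ near $1$,
and stability follows.
If $Q_1(\phi_\omega)<0$, they keep $\lambda$ away from $1$ for certain explicit data.
A virial quantity then grows like $\int_0^t|\lambda-1|\,dt'$,
which is faster than the variance permits near the orbit of $\phi_\omega$.

Several ingredients are borrowed.
The gauge transformation is standard \cite{hay-oza,oza}.
Completing the square on both sides of a maximum point is the classical device
of Sz.-Nagy \cite{nagy} and Bogomolny \cite{bog}.
Playing the momentum against the $L^4$ norm is Wu's idea \cite{wu},
and \eqref{CS} below is of the type used by Banica \cite{ban}.
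Scaling is used for stability in \cite{hay}, and the passage from compactness
to stability follows Cazenave and Lions \cite{CL}.
Localized virial identities for mass and momentum were combined,
together with modulation theory, by Guo, Ning and Wu \cite{GNW} for a related equation.
What we add is the exact minimum \eqref{parabola}, and the observation that
the inequality behind it also controls the variance in the moving frame.

In Section \ref{sect2}, we characterize $\Phi_\omega$ by an $L^4$ constraint
and deduce the main inequality (Lemma \ref{lem:key}).
Theorem \ref{thm2} is proved in Section \ref{sect3},
and Theorem \ref{thm3} in Section \ref{sect4}.

\section{Variational characterization}\label{sect2}

From now on $\omega\in\Omega$ is fixed. We write
$\phi=\phi_\omega$, $\Phi=\Phi_\omega$, $c=\omega_1$, $k=\sqrt{\omega_0-c^2/4}$,
$S=E+\omega_0Q_0+cQ_1$, and
$$M=Q_0(\phi),\quad P=Q_1(\phi),\quad N=\|\phi\|_{L^4}^4,\quad
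d=S(\phi),\quad \lambda(u)=\|u\|_{L^4}^4/N.$$

The gauge transformation
$$\G u(x)=u(x)\exp\left(-\frac{icx}{2}+\frac i4\int_{-\infty}^x|u(y)|^2\,dy\right)$$
is a homeomorphism of $H^1(\R)$, inverted by changing the sign of the phase.
It maps bounded sets to bounded sets, and satisfies $\G\phi=\Phi$ and
$\G T(\theta)=T(\theta_0-c\theta_1/2,\theta_1)\G$.
For $s\in\R$, put
$$F_s(\rho)=k^2+\frac s4\rho-\frac{\gamma}{16}\rho^2.$$
Expanding $\pd_xv$ for $v=\G u$, we find
\begin{align}
&S(u)=I(v):=\frac12\int_\R\left\{|\pd_xv|^2+F_c(|v|^2)|v|^2\right\}dx,
\label{SI}\\
&j(u):=\Im(\bar v\,\pd_xv)=\Im(\bar u\,\pd_xu)+\frac14|u|^4-\frac c2|u|^2.
\nonumber
\end{align}
Thus $\int j(u)\,dx=N\lambda(u)/4-2Q_1(u)-cQ_0(u)$.
Since $j(\phi)=0$, this gives
\begin{gather}
N=8P+4cM,\quad\text{that is,}\quad
\frac{N^2}{64M}-\frac{cN}{16}=\frac{NP}{8M},
\label{NPM}\\
\int_\R j(u)\,dx=\frac N4\{\lambda(u)-1\}-2\{Q_1(u)-P\}
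\quad\text{if } Q_0(u)=M.
\label{intj}
\end{gather}

Let $a(s)$ be the positive root of $F_s$, so that $F_s>0$ on $[0,a(s))$.
The relation $s=\gamma a/4-4k^2/a$ shows that
$a:\R\to(0,\infty)$ is an increasing homeomorphism.
By differentiation of \eqref{profile},
\begin{equation}\label{ode}
\Phi'=-\sgn(x)\sqrt{F_c(\Phi^2)}\,\Phi,\qquad \Phi(0)^2=a(c).
\end{equation}
The substitution $\rho=\Phi(x)^2$ on each half-line therefore yields
\begin{equation}\label{MN}
2M=\int_0^{a(c)}\frac{d\rho}{\sqrt{F_c(\rho)}},\qquad
N=\int_0^{a(c)}\frac{\rho\,d\rho}{\sqrt{F_c(\rho)}}.
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:P}]
We have $c=2\sqrt\gamma\,kz$ and
$F_c(\rho)=k^2\{1+z^2-(\frac{\sqrt\gamma}{4k}\rho-z)^2\}$.
Hence \eqref{MN} gives $M=\frac{2}{\sqrt\gamma}(\frac\pi2+\tan^{-1}z)$, and also
$$\frac c2M-\frac\gamma8N=\int_0^{a(c)}\frac{F_c'(\rho)}{\sqrt{F_c(\rho)}}\,d\rho=-2k.$$
Inserting $N=8P+4cM$, we get $\gamma P=2k-(\gamma-1)cM/2=2k\{1-g(z)\}$.
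\end{proof}

\begin{lemma}\label{lem:vc}
The functional $I$ has the following properties.
\begin{description}
\item[{\rm (1)}]\
If $v\in H^1(\R)$ and $\|v\|_{L^4}^4=N$, then $I(v)\ge d$.
\item[{\rm (2)}]\
Let $(v_n)$ be bounded in $H^1(\R)$, with
$Q_0(v_n)=M$, $\|v_n\|_{L^4}^4\to N$ and $I(v_n)\to d$.
Then, along a subsequence, $T(\theta_n)v_n\to\Phi$ in $H^1(\R)$
for suitable $\theta_n\in\R^2$.
\end{description}
\end{lemma}

\begin{proof}
Let $D(s)=\int_0^\infty\sqrt{\max\{F_s(\rho),0\}}\,d\rho$.
The integrand is nondecreasing and locally absolutely continuous in $s$,
so Tonelli's theorem allows us to differentiate under the integral sign.
With $a=a(s)$, we have $F_s(a\tau)=(1-\tau)(k^2+\gamma a^2\tau/16)$, and so
$$8D'(s)=\int_0^{a}\frac{\rho\,d\rho}{\sqrt{F_s(\rho)}}
=\int_0^1\frac{a^2}{\sqrt{k^2+\gamma a^2\tau/16}}\,
\frac{\tau\,d\tau}{\sqrt{1-\tau}}.$$
This is continuous and strictly increasing in $a$, hence in $s$,
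and $8D'(c)=N$ by \eqref{MN}. Therefore
$$\Delta(s):=D(s)-D(c)-\frac N8(s-c)>0\quad\text{for } s\ne c.$$

Given $v\in H^1(\R)\setminus\{0\}$, we apply some $T(\theta)$ to arrange that
$v(0)=\|v\|_{L^\infty}$, and we choose $s$ with $a(s)=v(0)^2$.
Then $F_s(|v|^2)\ge0$ on $\R$, and we may define
$$B=\frac12\int_\R\left|\pd_xv+\sgn(x)\sqrt{F_s(|v|^2)}\,v\right|^2dx.$$
Since $|v|^2$ equals $a(s)$ at $0$ and vanishes at $\pm\infty$,
the cross term in $B$ is
$$\frac12\int_\R\sgn(x)\sqrt{F_s(|v|^2)}\;\pd_x|v|^2\,dx=-D(s).$$
Thus $B=I(v)+\frac{s-c}{8}\|v\|_{L^4}^4-D(s)$.
For $v=\Phi$ we have $s=c$ and $B=0$ by \eqref{ode}, whence $d=D(c)$.
For general $v$ we obtain
\begin{equation}\label{square}
I(v)-d=B+\Delta(s)-\frac{s-c}{8}\left(\|v\|_{L^4}^4-N\right),
\end{equation}
which proves (1).

For (2), normalize $v_n$ in the same way, and let $s_n$, $B_n$ be the corresponding numbers.
The sequence $(s_n)$ is bounded, because
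$\|v_n\|_{L^4}^4/(2M)\le a(s_n)\le\|v_n\|_{H^1}^2$.
Hence \eqref{square} gives $B_n\to0$ and $s_n\to c$.
A subsequence of $(v_n)$ converges to some $v$, weakly in $H^1(\R)$
and locally uniformly, and the limit satisfies
$$\pd_xv=-\sgn(x)\sqrt{F_c(|v|^2)}\,v,\qquad v(0)=\Phi(0).$$
Viewing this as a linear equation with a real coefficient, we see that $v$ is
positive, nondecreasing for $x<0$ and nonincreasing for $x>0$.
So $\{x:v(x)=\Phi(0)\}$ is a compact interval $[x_-,x_+]$ containing $0$.
Outside it $F_c(v^2)>0$, and separation of variables and \eqref{ode} give
$v(x)=\Phi(x-x_\pm)$ for $\pm(x-x_\pm)>0$. Consequently,
$$2M+a(c)(x_+-x_-)=\|v\|_{L^2}^2\le\liminf_{n\to\infty}\|v_n\|_{L^2}^2=2M.$$
It follows that $v=\Phi$ and that $v_n\to\Phi$ in $L^2$, hence also in $L^4$ and $L^6$.
Now $I(v_n)\to I(\Phi)$ implies $\|\pd_xv_n\|_{L^2}\to\|\Phi'\|_{L^2}$,
so the convergence is strong in $H^1(\R)$.
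\end{proof}

For $u\in H^1(\R)$ and $v=\G u$, the kinetic energy of the phase of $v$ is
$$K(u)=\frac12\int_\R\left\{|\pd_xv|^2-(\pd_x|v|)^2\right\}dx=S(u)-I(|u|).$$
The integrand is nonnegative, and its product with $|u|^2$ is $j(u)^2$.
By the Cauchy--Schwarz inequality, for real $w$ with $wu\in L^2(\R)$,
\begin{equation}\label{CS}
\left(\int_\R w\,j(u)\,dx\right)^2\le 2K(u)\,\|wu\|_{L^2}^2.
\end{equation}

We now remove the $L^4$ constraint by the scaling
$f^\lambda(x)=\lambda^{1/2}f(\lambda x)$.

\begin{lemma}\label{lem:key}
If $u\in H^1(\R)$ and $Q_0(u)=M$, then
\begin{equation}\label{key}
S(u)-d\ge K(u)-\frac{cN}{16}\{\lambda(u)-1\}^2,
\end{equation}
with equality when $|u|=\Phi^{\lambda(u)}$. Moreover, $E(\phi)=-cP/2$.
\end{lemma}

\begin{proof}
If $Q_0(f)=M$ and $\|f\|_{L^4}^4=N$, then \eqref{SI} gives
$$I(f^\lambda)=\lambda^2\left\{I(f)-k^2M-\frac{cN}{8}\right\}+\frac{cN}{8}\lambda+k^2M.$$
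By \eqref{ode}, $\Phi$ is a critical point of $I$.
So $\pd_\lambda I(\Phi^\lambda)=0$ at $\lambda=1$, which means that $d=k^2M+cN/16$.
The formula above thus becomes
$$I(f^\lambda)-d=\lambda^2\{I(f)-d\}-\frac{cN}{16}(\lambda-1)^2.$$
Take $\lambda=\lambda(u)$ and define $f$ by $f^\lambda=|u|$.
Then $f$ satisfies both constraints, and $I(f)\ge d$ by Lemma \ref{lem:vc} (1),
with equality if $f=\Phi$.
Since $S(u)=K(u)+I(f^\lambda)$, the first assertion follows.
Finally, $E(\phi)=d-\omega_0M-cP=-cP/2$ by \eqref{NPM}.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{sect3}

Let $P>0$, and assume that stability fails for some $\eps>0$.
A solution cannot blow up while it stays in the bounded set $U_\eps(\phi)$.
So for large $n$ there is a solution which starts in $U_{1/n}(\phi)$ and reaches
a point $u_n$ at distance exactly $\eps$ from the orbit $\{T(\theta)\phi:\theta\in\R^2\}$.
The sequence $(u_n)$ is bounded in $H^1(\R)$.
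By the conservation laws, after multiplying $u_n$ by constants tending to $1$, we have
$$Q_0(u_n)=M,\qquad Q_1(u_n)\to P,\qquad S(u_n)\to d,$$
and the distance from $u_n$ to the orbit tends to $\eps$.

Put $\lambda_n=\lambda(u_n)$. Using \eqref{key} and \eqref{CS} with $w=1$,
and then \eqref{intj} and \eqref{NPM}, we get
\begin{align*}
S(u_n)-d&\ge\frac{1}{4M}\left(\int_\R j(u_n)\,dx\right)^2-\frac{cN}{16}(\lambda_n-1)^2\\
&=\frac{NP}{8M}(\lambda_n-1)^2+o(1).
\end{align*}
Since $P>0$, this forces $\lambda_n\to1$.
Lemma \ref{lem:vc} (2) applies to $v_n=\G u_n$.
Applying $\G^{-1}$, we find $\theta_n\in\R^2$ such that
$T(\theta_n)u_n\to\phi$ in $H^1(\R)$ along a subsequence.
This contradicts $\eps>0$. \qed

\section{Proof of Theorem \ref{thm3}}\label{sect4}

Let $\Sigma$ be the set of all $u\in H^1(\R)$ such that
$$xu\in L^2(\R),\qquad Q_0(u)=M,\qquad Q_1(u)=P,\qquad E(u)<E(\phi).$$
For $P<0$, we show in Subsection \ref{sect41} that $\Sigma$ accumulates at $\phi$
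(Lemma \ref{lem:data}), and in Subsection \ref{sect42} that every solution starting
in $\Sigma$ leaves a fixed neighborhood of the orbit (Proposition \ref{prop1}).
These two facts prove Theorem \ref{thm3}.

\subsection{Existence of unstable data}\label{sect41}

\begin{lemma}\label{lem:data}
If $P<0$, then $\phi$ belongs to the closure of $\Sigma$ in $H^1(\R)$.
\end{lemma}

\begin{proof}
For $\lambda>0$, put $\mu=N(\lambda-1)/(8M)$ and
$\psi_\lambda=\G^{-1}(e^{i\mu x}\Phi^\lambda)$.
Then $\psi_\lambda$ decays exponentially, and $\psi_\lambda\to\phi$ in $H^1(\R)$
as $\lambda\to1$. Also,
$$Q_0(\psi_\lambda)=M,\quad \lambda(\psi_\lambda)=\lambda,\quad
\int_\R j(\psi_\lambda)\,dx=2\mu M,\quad K(\psi_\lambda)=\mu^2M.$$
By \eqref{intj}, $Q_1(\psi_\lambda)=P$.
The equality case of Lemma \ref{lem:key} and \eqref{NPM} give
$$E(\psi_\lambda)-E(\phi)=S(\psi_\lambda)-d=\frac{NP}{8M}(\lambda-1)^2.$$
Hence $\psi_\lambda\in\Sigma$ for all $\lambda\ne1$.
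\end{proof}

\subsection{Proof of instability}\label{sect42}

The following virial identities are well known (cf.\ \cite{FH,GNW}).
We recall why they hold for $H^1$ solutions.

\begin{lemma}\label{lem:vir}
Let $u$ be an $H^1$ solution of \eqref{dnls} with $xu(0)\in L^2(\R)$,
and put $p=\Im(\bar u\,\pd_xu)$.
Then $\|xu(t)\|_{L^2}$ is locally bounded on $[0,T_{\max})$,
and the following identities hold in integrated form:
\begin{gather}
\frac{d}{dt}\int_\R x|u|^2\,dx=2\int_\R j(u)\,dx+2cQ_0(u),\qquad
\frac{d}{dt}\int_\R xp\,dx=4E(u),
\label{vir1}\\
\frac{d}{dt}\|(x-ct)u\|_{L^2}^2=4\int_\R(x-ct)\,j(u)\,dx.
\label{vir2}
\end{gather}
\end{lemma}

\begin{proof}
We have $\pd_tu=i\pd_x^2u+f$, where $f=-|u|^2\pd_xu+ib|u|^4u$
is continuous in $t$ with values in $L^2(\R)$.
Mollifying this linear equation in $x$ and passing to the limit, we get,
in the sense of distributions,
\begin{align*}
\pd_t|u|^2&=-2\pd_xp+2\Re(\bar uf)=-\pd_x\{2j(u)+c|u|^2\},\\
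\pd_tp&=\pd_x\left\{\tfrac12\pd_x^2|u|^2-2|\pd_xu|^2+\Im(\bar uf)\right\}
+2\Im(\bar f\,\pd_xu)=\tfrac12\pd_x^3|u|^2-4\pd_xe,
\end{align*}
where $e=\frac12|\pd_xu|^2+\frac14|u|^2p-\frac b6|u|^6$ is the energy density.
Take a real $\chi\in C_c^\infty(\R)$ with $\chi(x)=x$ near $0$,
and let $\chi_n(x)=n\chi(x/n)$.
Testing the first law with $\chi_n^2$ gives
$|\frac{d}{dt}\|\chi_nu\|_{L^2}^2|\le C\|\chi_nu\|_{L^2}$
on compact time intervals, uniformly in $n$.
By Fatou's lemma, $\|xu(t)\|_{L^2}$ is locally bounded.
Now test both laws with $\chi_n(x)$, and the first also with $\chi_n(x-ct)^2$.
Dominated convergence gives \eqref{vir1} and \eqref{vir2}.
\end{proof}

\begin{proposition}\label{prop1}
If $P<0$, there is $\eps>0$ such that every solution of \eqref{dnls}
with $u(0)\in\Sigma$ leaves $U_\eps(\phi)$.
\end{proposition}

\begin{proof}
Let $0<\eps\le\sqrt{M/2}$, and let $u$ be a solution with $u(0)\in\Sigma$
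which stays in $U_\eps(\phi)$. In particular, $T_{\max}=\infty$.
Below, $C$ denotes constants depending only on $b$ and $\omega$.

Put $\delta=E(\phi)-E(u(0))>0$ and $h(t)=\lambda(u(t))-1$.
Since $S(u(t))-d=-\delta$ and $u(t)\in U_\eps(\phi)$,
Lemma \ref{lem:key} and the Sobolev inequality give
\begin{equation}\label{gap}
\delta+K(u(t))\le Ch(t)^2,\qquad |h(t)|\le C\eps.
\end{equation}
So the continuous function $h$ has a fixed sign and is bounded away from $0$.
In particular,
$$H(t):=\int_0^t|h(t')|\,dt'\to\infty\quad\text{as } t\to\infty.$$
With the operator $L=P-iM\pd_x$, we define
$$A(t)=(xu,Lu)_{L^2}=\int_\R x\,(P|u|^2+Mp)\,dx,\qquad
R(t)=\|(x-ct)u\|_{L^2}.$$

First, by \eqref{vir1}, \eqref{intj} and $E(u)=-cP/2-\delta$, we have
$$A'(t)=\frac{NP}{2}\,h(t)-4M\delta.$$
Since $h$ has a fixed sign and $\delta\le C\eps|h(t)|$ by \eqref{gap},
\begin{equation}\label{Alow}
|A(t)-A(0)|\ge\left(\frac{N|P|}{2}-C\eps\right)H(t).
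\end{equation}

Second, \eqref{vir2}, \eqref{CS} with $w=x-ct$, and \eqref{gap} give
$|(R^2)'|\le C|h|R$. Hence
\begin{equation}\label{Rup}
R(t)\le R(0)+CH(t).
\end{equation}

Third, we claim that
\begin{equation}\label{Aup}
|A(t)|\le C+C\eps R(t).
\end{equation}
Fix $t$, and write $u=\varphi+r$ with $\varphi=T(\theta_0,y)\phi$
and $\|r\|_{H^1}<\eps$.
The norms $\|(x-y)\varphi\|_{L^2}$ and $\|(x-y)L\varphi\|_{L^2}$
are finite and independent of $(\theta_0,y)$.
From $(u,\varphi)_{L^2}\ge 2M-\eps\sqrt{2M}\ge M$ and
$$(y-ct)(u,\varphi)_{L^2}=((x-ct)u,\varphi)_{L^2}-(u,(x-y)\varphi)_{L^2},$$
we get $|y-ct|\le C(1+R)$, and therefore $\|(x-y)u\|_{L^2}\le C(1+R)$.
Since $(u,Lu)_{L^2}=2PM-2MP=0$, we may replace $x$ by $x-y$ in the definition of $A$.
Thus
$$|A|=\left|(u,(x-y)L\varphi)_{L^2}+((x-y)u,Lr)_{L^2}\right|\le C+C\eps(1+R),$$
which proves \eqref{Aup}.

Combining \eqref{Alow}, \eqref{Rup} and \eqref{Aup}, we arrive at
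$$\left(\frac{N|P|}{2}-C\eps\right)H(t)\le C\{1+R(0)\},\qquad t\ge0.$$
If $\eps$ is chosen so small that $C\eps<N|P|/2$,
this contradicts $H(t)\to\infty$.
\end{proof}

\end{document}
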